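# Stable steering dark beams of finite length in nonlocal self-defocusing media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonlocal self-defocusing media, including thermal media with any diffusion length, support two-dimensional dark beams that steer at a constant angle without changing shape. Their family is stable over unlimited propagation distances. The key step is that two such beams always attract at some relative position. For long beams we derive a steering law that depends on neither the intensity nor the nonlocality. We also find the exact degree of thermal nonlocality above which weak beams of minimal energy cease to exist.

## I. Introduction

A dark beam on a bright background writes a waveguide into a self-defocusing medium. If it moves transversely, the waveguide can deflect a signal. Dreischuh, Neshev, Paulus and Walther [1] generated odd dark beams of finite length in a thermal liquid and controlled their steering through the length and magnitude of a phase dislocation. Signal deflection by related beams was demonstrated later [2]. The beams of Ref. [1] are not solitons, and their washout restricts them to short distances. Their deflection depended less on power than a local model predicted, which was attributed to nonlocality.

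In a *local* Kerr medium, shape-preserving steering beams are known as Jones–Roberts solitons [3], and they have been observed in optics [4]. They minimize the energy at fixed momentum [5], and the set of minimizers is stable, also for more general local nonlinearities [6]. Their large-momentum limit is understood [7], and solutions exist at every subsonic velocity [8].

For *nonlocal* media, the existence and stability theorems known to us concern one transverse dimension [9]. In two dimensions there are nonexistence results [10] and a formal small-amplitude reduction to the Kadomtsev–Petviashvili equation [11]. The proofs of Refs. [5,6] use the concavity of the minimal energy, obtained by reflecting half of the field. This fails when the medium couples the two halves.

Here we replace concavity by an exact formula for the interaction of two dark beams. We obtain existence, stability and a steering law in two dimensions, with no smallness assumption on the amplitude or the nonlocality. The work is entirely analytical.

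## II. Model and results

### A. Nonlocal medium

In normalized units the envelope $u(\zeta,\mathbf r)$, $\mathbf r=(x,y)$, obeys

$$i\partial_\zeta u+\Delta u+nu=0,\qquad n=W*\eta,\qquad \eta=1-|u|^2 .\tag{1}$$

The response $W$ is a radial probability measure with a finite first moment. We assume that its Fourier transform $w(k)$ is positive and nonincreasing, and that $kw'(k)$ is bounded. This covers local, Gaussian and exponential responses, and the thermal model $n-\sigma^2\Delta n=\eta$, for which

$$w(k)=(1+\sigma^2k^2)^{-1}.\tag{2}$$

The lowest phase velocity of weak waves on the background is the Landau velocity $c_L$:

$$c_L^2=\min_{k\ge0}\,[k^2+2w(k)]\le2 .\tag{3}$$

For Eq. (2), $c_L^2=2$ if $\sigma^2\le1/2$, and $c_L^2=2\sqrt2/\sigma-1/\sigma^2$ otherwise.

### B. Energy and momentum

We consider fields with $\nabla u,\eta\in L^2(\mathbb R^2)$ and write $\|\cdot\|$ for the $L^2$ norm. The current $j=\mathrm{Im}(\bar u\nabla u)$ can be written as $g+\nabla\Theta$ with $g\in L^1$ and $\nabla\Theta\in L^2$ (Sec. III A). The energy and momentum are

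$$E=\tfrac12\|\nabla u\|^2+V,\qquad V=\tfrac14\int\eta\,n,\qquad P=\tfrac12\int g_x .\tag{4}$$

This definition of $P$ follows Ref. [6]. It is unambiguous because an integrable gradient has zero integral.

Let $e(p)=\inf\{E:P=p\}$. We call the minimizers *ground states* and denote their set by $\mathcal G_p$. A beam $u(x-c\zeta,y)$ steers without changing shape if

$$-ic\,\partial_xu+\Delta u+nu=0 .\tag{5}$$

### C. Existence and stability

**Result 1.** *Let $p>0$ be arbitrary if $c_L=\sqrt2$, and sufficiently large otherwise.*

*(a) The set $\mathcal G_p$ is not empty. Its members are smooth nonconstant solutions of Eq. (5) with $0<c<c_L$. Wherever $e'(p)$ exists, hence for almost every $p$, they all have $c=e'(p)$.*

*(b) For every $\varepsilon>0$ there is $\delta>0$ with the following property. Any input with $\nabla u_0\in H^3$, $|P-p|<\delta$ and $E<e(p)+\delta$ generates a global solution of Eq. (1). At every $\zeta$ there is a $U\in\mathcal G_p$, of velocity $c$, such that*

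$$\|\nabla u-\nabla U\|+\big\||u|^2-|U|^2\big\|+\big\|(\partial_\zeta+c\,\partial_x)|u|^2\big\|_{H^{-2}}<\varepsilon .\tag{6}$$

The first two terms in Eq. (6) exclude washout. The third shows that the perturbed intensity pattern is still transported at nearly the ground-state velocity.

### D. Steering vs. dislocation length

For the long-beam limit we also assume that $w\in C^2$ and

$$k|w'|+k^2|w''|\le Cw .\tag{7}$$

The thermal response satisfies this for every $\sigma$.

**Result 2.** *(a) Assume Eq. (7). For large $p$, the region of a ground state where $|\eta|\ge1/\ln p$ is covered by disjoint discs of total radius $p^{1/10}$. Exactly two of them carry a topological charge, equal to $+1$ and $-1$. Their distance $\ell$ and the velocity satisfy*

$$\pi\ell/p\to1,\qquad c\,\ell\to2\qquad(p\to\infty).\tag{8}$$

*(b) If $c_L=\sqrt2$, then $c\to\sqrt2$ as $p\to0$.*

Equation (8) is the point-vortex law, established for local ground states in Ref. [7]. Here it holds for any fixed range of the response.

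### E. Power/intensity dependencies

**Result 3.** *In a thermal medium with $\sigma^2>1/2$, the set $\mathcal G_p$ is empty for all sufficiently small $p>0$.*

Thermal ground states therefore exist for *all* momenta if and only if $\sigma^2\le1/2$. This is the value at which the long-wave dispersion changes sign, the transition found formally in Ref. [11].

Let $k_0$ be the wavenumber in the medium, and let $\nu=|\Delta n|/n_0$ be the relative index change caused by the background. The transverse unit is $x_0=(2k_0^2\nu)^{-1/2}$, and the steering angle is $c/(2k_0x_0)$. Equation (8) becomes

$$\text{steering angle}\simeq 1/(k_0\ell_{\rm phys}),\tag{9}$$

which contains neither the power nor the diffusion length. The condition $\sigma^2\le1/2$ reads $4k_0^2\sigma_{\rm phys}^2\nu\le1$. Up to this intensity the ground-state angles have supremum $\sqrt\nu$. Far above it, the bound $c<c_L$ lets them grow at most as the fourth root of the intensity.

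## III. Derivations

Constants $C$ may depend on $W$.

### A. Fields of finite energy

**Control of the intensity.** The part of $\eta$ with $k\le1$ has norm at most $C\sqrt E$. The rest is bounded by $C\|\nabla\eta\|_{H^{-1}}$. Since $|\nabla\eta|\le2(1+|\eta|^{1/2})|\nabla u|$ and $L^{4/3}\subset H^{-1}$, we obtain $\|\eta\|\le C\sqrt E\,(1+\|\eta\|^{1/2})$. Hence

$$\|\eta\|^2\le CE(1+E).\tag{10}$$

**Factorization.** Every sequence of bounded energy has a subsequence of the form $u_m=e^{i\theta_m}(1+h_m)$, with $Z_m=(\nabla\theta_m,h_m)$ bounded in $H^1$. This is a sequential form of Gérard's description of the energy space [12].

To prove it, convolve $u_m$ with a fixed mollifier to obtain $\tilde u_m$. Then $u_m-\tilde u_m$ is bounded in $H^1$, $\nabla\tilde u_m$ in every $H^s$, and $|\tilde u_m|-1$ in $L^2$. The set where $\big||\tilde u_m|-1\big|\ge1/2$ is therefore covered by a bounded number of unit discs. Along a subsequence, these can be grouped into discs of a fixed radius $R$ whose mutual distances diverge.

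For large $m$ each group has zero charge, since otherwise $\|\nabla\tilde u_m\|^2$ would diverge logarithmically. The phase of $\tilde u_m$ is thus single-valued between the radii $R$ and $2R$. Interpolate it there to its mean value, and continue it as a constant inside. The resulting smooth unimodular field is $e^{i\theta_m}$. By construction $\nabla\theta_m$ is bounded in $H^1\cap L^\infty$ and $u_m-e^{i\theta_m}$ in $H^1$, which proves the claim.

Conversely, each pair $Z=(A,h)\in H^1$, with $A=\nabla\theta$ and $h=\alpha+i\beta$, defines a field of finite energy. It satisfies

$$\begin{gathered}e^{-i\theta}\nabla u=\nabla h+iA(1+h),\qquad \eta=-2\alpha-|h|^2,\\ g=\mathrm{Im}(\bar h\nabla h)-\eta A,\qquad\Theta=\theta+\beta .\end{gathered}\tag{11}$$

**Splitting.** Let $Z_m\rightharpoonup Z$ in $H^1$. The product of a fixed $H^1$ function and a weakly null $H^1$ sequence tends to zero in $L^2$. The first two expressions in Eq. (11) therefore split into their values at $Z$ and at $Z_m-Z$, up to $o(1)$ in $L^2$. The values at $Z_m-Z$ tend weakly to zero, so

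$$E(Z_m)=E(Z)+E(Z_m-Z)+o(1),\tag{12}$$

and likewise for $P$.

**Weak waves.** With $b=A+\nabla\beta$, the quadratic parts of $E$ and $P$ are

$$E_2=\tfrac12\int\big(|\nabla\alpha|^2+2\alpha\,W*\alpha+|b|^2\big),\qquad P_2=\int\alpha b_x .$$

By Eq. (3), $E_2\ge c_L|P_2|$. Equality is approached by wave packets with $b_x=c_L\alpha$ and spectrum concentrated near $\pm(k,0)$, where $k>0$ nearly attains the minimum in Eq. (3). On bounded sets of $H^1$, Eq. (11) gives

$$E(Z)\ge c_L|P(Z)|-C\|Z\|_{L^4}^2 .\tag{13}$$

**Charges.** Let $u$ be continuous, with $|u|\ge1/2$ outside finitely many disjoint discs. Denote their centres by $a_i=(x_i,y_i)$ and their charges by $d_i$, and let their radii be at most $s$. For Lipschitz $\psi$ and $\nabla^\perp\psi=(\psi_y,-\psi_x)$,

$$\Big|\int g\cdot\nabla^\perp\psi-2\pi\sum_i d_i\psi(a_i)\Big|\le C(1+s)(1+E)^2\|\nabla\psi\|_\infty .\tag{14}$$

Indeed, the current $\tilde j$ of $u/\max(|u|,\frac12)$ differs from $j$ by at most $C|\eta||\nabla u|$. Its curl is supported in the discs, has integral $2\pi d_i$ over each, and has $L^1$ norm at most $CE$. The integrable field $g+\tilde j-j$ has the same curl, and integration by parts gives Eq. (14).

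The choices $\psi=1$ and $\psi=y$ give $\sum d_i=0$ and, within the stated error, $P=\pi\sum d_iy_i$. If $\nabla\psi\in L^2$, we may replace $g$ by $j$.

**Propagation.** The initial-value problem is studied in Ref. [13]. For our inputs a short argument suffices. Write $u=u_0+v$. A local solution $v\in C(H^2)\cap C^1(L^2)$ exists by contraction. Differentiating $E$ and

$$P(u_0+v)=P(u_0)+\int\mathrm{Im}\big(\bar v\,\partial_xu_0+\tfrac12\bar v\,\partial_xv\big)$$

shows that both are conserved. Equation (10) then gives $\partial_\zeta\|v\|\le C$, so $\|v\|_{H^1}$ is bounded on bounded intervals. Moreover,

$$\|nu\|_{H^2}\le C(1+\|v\|_\infty^2)(1+\|v\|_{H^2}).$$

At bounded $H^1$ norm, $\|v\|_\infty^2\le C\ln(2+\|v\|_{H^2})$ [14]. Gronwall's inequality makes the solution global.

### B. The minimal energy

The dilation $u(\mathbf r/\lambda)$ preserves $\|\nabla u\|$, multiplies $P$ by $\lambda$, and changes $V$ into

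$$V(\lambda)=\frac{\lambda^2}{4}\int w(k/\lambda)\,|\hat\eta|^2\,\frac{d^2k}{(2\pi)^2}.\tag{15}$$

A small relative error in $P$ can thus be corrected at an energy cost $O(|\lambda-1|\,\|\eta\|^2)$. Adding two widely separated pairs $Z$ now shows that $e$ is subadditive. Complex conjugation shows that it is even. Weak wave packets give $\limsup_{q\downarrow0}e(q)/q\le c_L$. Since $e(p)\le Ne(p/N)$ for every integer $N\ge1$,

$$e(p+q)\le e(p)+e(q),\qquad |e(p)-e(q)|\le c_L|p-q| .\tag{16}$$

We need two more bounds, obtained from trial fields familiar from the local problem [5].

First take $u=\sqrt{1-\eta}\,e^{i\theta}$ with $\theta=-\epsilon B(X,Y)/\sqrt2$ and $\eta=\epsilon^2B_X$, where $(X,Y)=(\epsilon x,\epsilon^2y)$ and $B\in C_c^\infty$. Then $P=-\frac12\int\eta\theta_x$ is a positive multiple of $\epsilon$. Because $w\le1$,

$$E-\sqrt2P\le\frac{\epsilon^3}{8}\int\big(B_{XX}^2+2B_Y^2-2B_X^3\big)\,dX\,dY+O(\epsilon^5).$$

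The integral is negative for a large multiple of any $B$ with $\int B_X^3>0$. Together with subadditivity, this gives

$$e(p)<\sqrt2\,p\qquad(p>0).\tag{17}$$

Next let $\omega_\ell$ be the unimodular field of two point vortices of charges $\pm1$ at $a_\pm=(0,\pm\ell/2)$. Put $\psi_0=\ln(|\mathbf r-a_-|/|\mathbf r-a_+|)$. Then $|\nabla\omega_\ell|=|\nabla\psi_0|$, and bipolar coordinates give $\int_{|\psi_0|<M}|\nabla\psi_0|^2=4\pi M$. For $r\le\ell/4$ it follows that

$$\tfrac12\int_{|\mathbf r-a_\pm|>r}|\nabla\omega_\ell|^2=2\pi\ln(\ell/r)+O(r/\ell).\tag{18}$$

Insert cores of unit radius. Equation (14) gives $P=\pi\ell+O(\ln^2\ell)$, and after a dilation we obtain

$$e(p)\le2\pi\ln p+C\qquad(p\ge1).\tag{19}$$

### C. Properties of ground states

Let $u\in\mathcal G_p$ be nonconstant. Then $\eta\not\equiv0$, since otherwise $j$ would be a gradient and $E=e(0)=0$. Also $\partial_xu\not\equiv0$, so some $v\in C_c^\infty$ satisfies $P(u+sv)=p+s+O(s^2)$. The Lagrange multiplier rule yields Eq. (5) and, for both signs of $\delta$,

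$$e(p+\delta)\le e(p)+c\,\delta+O(\delta^2).\tag{20}$$

Hence $|c|\le c_L$, and $c=e'(p)$ wherever the derivative exists.

Applying the same rule to dilations and rotations of $u+sv$ gives

$$0<cp=V'(1)=\frac14\int(2w-kw')|\hat\eta|^2\frac{d^2k}{(2\pi)^2}\le CE(1+E),\qquad \int g_y=0 .\tag{21}$$

On unit discs $u$ is uniformly in $L^4$, and $nu$ in $L^{4/3}$. Equation (5) puts $u$ uniformly in $W^{2,4/3}\subset L^\infty$. Then $\Delta u\in L^2$, and differentiating the equation gives smoothness. All these bounds are polynomial in $E$, so for some fixed $N_0$

$$\|\nabla u\|_{H^2}+\|\eta\|_{H^2}\le C\sqrt E\,(1+E)^{N_0}.\tag{22}$$

Multiply Eq. (5) by $\bar u$ and set $f=|\nabla u|^2+n\eta\in L^1$. The imaginary and real parts are

$$\operatorname{div}j=-\tfrac c2\eta_x,\qquad f-cj_x=n-\tfrac12\Delta\eta .\tag{23}$$

Let $\vartheta$ be the polar angle of $\mathbf k$. The longitudinal component of $\hat j$ is $-\frac c2\hat\eta\cos\vartheta$. The transverse component is the bounded function $\gamma=\hat g\cdot(-\sin\vartheta,\cos\vartheta)$. Therefore

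$$S\hat\eta=\hat f+c\gamma\sin\vartheta,\qquad S=\tfrac12\big(k^2+2w-c^2\cos^2\vartheta\big)\ge\tfrac12(c_L^2-c^2).\tag{24}$$

As $k\to0$ we have $\gamma\to-2p\sin\vartheta$ and $\hat f\to F=\|\nabla u\|^2+4V>0$.

The value $|c|=\sqrt2$ is impossible, by Gravejat's argument [15]. In that case $0\le S\le\frac32k^2$ in the cusp $|\vartheta|<k$. Equation (24) gives $|\hat\eta|\ge F/(3k^2)$ there for small $k$, which contradicts $\eta\in L^2$.

### D. Attraction of two dark beams

*Let $u_1\in\mathcal G_{p_1}$ and $u_2\in\mathcal G_{p_2}$ be nonconstant, and let the velocity of $u_1$ satisfy $|c_1|<c_L$. Then*

$$e(p_1+p_2)<e(p_1)+e(p_2).\tag{25}$$

Suppose that equality holds. Transferring a small momentum of either sign from one beam to the other, we find from Eqs. (16) and (20) that $c_1=c_2=c$. By Eq. (21) and conjugation, we may assume $c,p_1,p_2>0$.

**The interaction energy.** Consider the product $u_1(\mathbf r)\,u_2(\mathbf r-\mathbf R)$. In real-space integrals, quantities with index 2 are shifted by $\mathbf R$. For the product,

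$$\eta=\eta_1+\eta_2-\eta_1\eta_2,\qquad j=(1-\eta_2)j_1+(1-\eta_1)j_2,$$

$$|\nabla u|^2=(1-\eta_2)|\nabla u_1|^2+(1-\eta_1)|\nabla u_2|^2+2j_1\cdot j_2+\tfrac12\nabla\eta_1\cdot\nabla\eta_2 .$$

Let $P_{\rm int}$ and $I_{\rm int}$ be the amounts by which $P$ and $E-cP$ exceed the sums of their values on the factors. For any two bounded fields of finite energy,

$$\begin{aligned}P_{\rm int}&=-\tfrac12\int(\eta_2j_{1x}+\eta_1j_{2x}),\\ I_{\rm int}&=\int\Big[j_1\cdot j_2+\tfrac14\nabla\eta_1\cdot\nabla\eta_2+\tfrac12\eta_1n_2-\tfrac12\eta_2(f_1-cj_{1x})\\&\qquad-\tfrac12\eta_1(f_2-cj_{2x})+\tfrac14\eta_1\eta_2\,W*(\eta_1\eta_2)\Big].\end{aligned}\tag{26}$$

For solutions, Eq. (23) and $w\le1$ give $I_{\rm int}\le G(\mathbf R)+\frac14\|\eta_1\eta_2\|^2$, where

$$G(\mathbf R)=\int\big[j_1\cdot j_2-\tfrac14\nabla\eta_1\cdot\nabla\eta_2-\tfrac12\eta_1n_2\big].$$

The function $G$ is a bounded sum of correlations. Its Fourier transform is

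$$\hat G=\gamma_1\bar\gamma_2-\tfrac12S\,\hat\eta_1\overline{\hat\eta_2}.$$

By Eq. (24) and $c<c_L$, both $\hat\eta_i$ and $\hat G$ are bounded, and they are continuous for $\mathbf k\ne0$. Along a ray with $t=\sin^2\vartheta$,

$$\lim_{k\to0}\hat G=4p_1p_2t-\frac{(F_1-2cp_1t)(F_2-2cp_2t)}{2-c^2+c^2t}.\tag{27}$$

The denominator vanishes at $t=1-2/c^2<0$, where both factors of the numerator are positive. This rational function has a pole, so it is not constant on $[0,1]$. Thus $\hat G$ is discontinuous at the origin, and $G\notin L^1$.

**Restoring the momentum.** Replace $u_1$ by $u_1+sv$, with $v$ as in Sec. III C. The expressions (26) become polynomials in $s$. Each coefficient of a positive power of $s$ consists of terms of two kinds:

- correlations of a function in $L^1\cap L^2$ with a function in $L^2$;
- terms bounded by $C\|\eta_2\|_{L^2(\operatorname{supp}v)}$.

Both kinds are square integrable in $\mathbf R$ and vanish at infinity. The same holds for $P_{\rm int}$ at $s=0$, because $\hat\eta_i\in L^\infty$ and $\eta_i,j_i\in L^2$. Let $\mu(\mathbf R)$ be a common bound with these two properties.

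For large $|\mathbf R|$, some $s=O(\mu)$ makes the total momentum exactly $p_1+p_2$. By our supposition, the energy is then at least $e(p_1)+e(p_2)$. Since $E-cP$ is stationary at $u_1$, this means that

$$0\le G(\mathbf R)+\tfrac14\|\eta_1\eta_2\|^2+C\mu(\mathbf R)^2 .$$

The last two terms are integrable in $\mathbf R$, so the negative part of $G$ is integrable. On the other hand, Parseval's identity gives $|\int Ge^{-\epsilon|\mathbf R|^2}|\le\|\hat G\|_\infty$. Letting $\epsilon\downarrow0$, we find by monotone convergence that the positive part is integrable as well. This contradicts $G\notin L^1$ and proves Eq. (25).

### E. Existence and stability

Let $P(u_m)\to p$ and $E(u_m)\to e(p)$, and factorize as in Sec. III A. We use the profile decomposition of bounded sequences in $H^1$ [16]. Along a subsequence it states that

$$Z_m=\sum_{i\le N}Z^i(\cdot-\mathbf r_m^i)+R_m^N,\qquad \lim_{N\to\infty}\limsup_{m\to\infty}\|R^N_m\|_{L^4}=0 .$$

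The shifts diverge from one another, and $Z^N$ is the weak limit of $R_m^{N-1}(\cdot+\mathbf r_m^N)$.

Put $p_i=P(Z^i)$ and $q_N=p-\sum_{i\le N}p_i$. Equations (12) and (16) give

$$e(p)=\sum_{i\le N}E(Z^i)+\lim_mE(R_m^N)\ge\sum_{i\le N}e(p_i)+e(q_N)\ge e(p).$$

Equality holds throughout. Every profile is therefore a ground state, and $e(p_i+p_l)=e(p_i)+e(p_l)$ for $i\ne l$. Equation (13) also gives $e(q_N)\ge c_L|q_N|-o(1)$ as $N\to\infty$.

At least one nonconstant profile has $|c|<c_L$. Suppose not.

- If $c_L=\sqrt2$, Sec. III C shows that all profiles are constant. Then $e(p)\ge\sqrt2p$, contrary to Eq. (17).
- If $c_L<\sqrt2$, Eq. (21) gives $c_L|p_i|\le C[1+e(p)]e(p_i)$ for every $i$. Summing yields $c_Lp\le C[1+e(p)]e(p)$. For large $p$ this contradicts Eq. (19).

Call this profile $U$ and its momentum $p_1$. By Eq. (25), all other profiles are constant. Thus $q_N=q=p-p_1$ for large $N$, and $e(q)=c_L|q|$. If $q\ne0$, then for small $\delta>0$

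$$e(p)\le e(p_1+\delta q)+c_L(1-\delta)|q|\le e(p)-\delta(c_L-|c|)|q|+O(\delta^2),$$

which is impossible. Hence $U\in\mathcal G_p$. Every member of $\mathcal G_p$ has $c<c_L$, either by the exclusion of $c=\sqrt2$ or by Eqs. (19) and (21). This proves Result 1(a).

After translation, $Z_m$ tends weakly to the pair $Z$ of $U$, and $E(Z_m-Z)\to0$. Choose the constant phase of $U$ so that $u_m\to U$ in $L^2_{\rm loc}$ along a subsequence. The splitting of Eq. (11), together with Eq. (10), gives $\nabla u_m\to\nabla U$ and $\eta_m\to\eta_U$ in $L^2$.

Since $|u_m|\le1+|\eta_m|^{1/2}$, it follows that $j_m\to j_U$ in $L^2+L^{4/3}\subset H^{-1}$. By Eq. (23), $2\operatorname{div}j_m+c\,\partial_x\eta_m\to0$ in $H^{-2}$. For solutions of Eq. (1), this expression equals $(\partial_\zeta+c\,\partial_x)\eta_m$.

Result 1(b) now follows by the Cazenave–Lions argument [17]. If it failed, there would be fields $u_m(\zeta_m)$ that violate Eq. (6) for every $U\in\mathcal G_p$, although $P\to p$ and $E\to e(p)$ by conservation. This contradicts the convergence just proved.

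### F. The steering law

Let $u\in\mathcal G_p$ with $p\to\infty$, and put $L=\ln p$. We write $O^*(X)$ for a quantity bounded by $X$ times a fixed power of $L$. All errors are uniform over $\mathcal G_p$.

**Locating the charges.** By Eqs. (19) and (22), the set $|\eta|\ge1/L$ is covered by disjoint discs of total radius $s_0=O^*(1)$.

We apply the ball construction [18]. For each $s\ge s_0$ it provides disjoint discs of total radius $s$, whose union $\mathcal B(s)$ increases with $s$. The sum $D(s)=\sum|d_i|$ is nonincreasing, and

$$\tfrac12\int_{\mathcal B(s)\setminus\mathcal B(s_0)}\big|\nabla(u/|u|)\big|^2\ge\pi\int_{s_0}^sD(t)\,\frac{dt}t .$$

By Eq. (14), $D$ is even, and it cannot vanish for $s\le p/L^{N_1}$ with a suitable fixed $N_1$. Hence

$$E\ge2\pi L+\tfrac{\pi}{10}\big[D(p^{1/10})-2\big]L-o(L).$$

Equation (19) forces $D(p^{1/10})=2$. Let $a_\pm$ be the centres of the two charged discs and $\ell$ their distance. Equation (14) gives

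$$\pi\ell\ge p\,(1-o(1)).\tag{28}$$

**Choosing two circles.** The energy in $\mathcal B(p^{1/10})$ is at least $\pi L/5-o(L)$. Consider circles of radius $r\in[p^{1/10},p/8]$ about $a_\pm$. They avoid $\mathcal B(p^{1/10})$ except on a set of radii with $\int dr/r\le4$.

On the remaining circles, write the phase as $\pm\varphi+\tau_\pm(\varphi)$, with $\varphi$ the polar angle and $\tau_\pm$ periodic. The energy per unit radius about each centre is at least

$$\frac{1-1/L}{r}\Big(\pi+\tfrac12\int\tau_\pm'^2\,d\varphi\Big).$$

The terms $\pi/r$ contribute $9\pi L/5-O(1)$ in total. By Eq. (19), the terms containing $\tau_\pm'$ contribute only $o(L)$. We can therefore choose $r\in[p^{1/2},p^{2/3}]$ such that, for both signs,

$$\int\tau_\pm'^2\,d\varphi=o(1),\qquad\|\eta\|_{H^2(\mathcal A_\pm)}\le p^{-1/20}.\tag{29}$$

Here $\mathcal A_\pm$ is the annulus of half-width $p^{1/4}$ around the circle. By Eq. (22), the second condition excludes only radii of total length $O^*(p^{7/20})$.

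**Energy outside the circles.** Form $\psi_0$ with the centres $a_\pm$, and truncate it at $\pm M$, where $M=\ln[(\ell-r)/r]$. Call the result $\psi$ and set $Y=\nabla^\perp\psi$. This field vanishes inside both circles, and

$$\|Y\|^2=4\pi M,\qquad \|Y\|_\infty+\|Y\|_{L^4}^2\le C/r .$$

Equation (14) gives $\int j\cdot Y=4\pi M+o(1)$. Since $\frac12|\nabla u|^2\ge j\cdot Y-\frac12(1-\eta)|Y|^2$,

$$\tfrac12\int_{|\mathbf r-a_\pm|>r}|\nabla u|^2\ge2\pi\ln(\ell/r)-o(1).\tag{30}$$

**Changing the length.** Let $p'\in[p/2,2p]$ and $\ell'=p'/\pi$. Move the contents of the two circles to $(0,\pm\ell'/2)$, and use $\omega_{\ell'}$ outside.

Multiply each core by a suitable constant phase. By Eq. (29), the remaining phase mismatch on its boundary is $o(1)$ in $H^1(d\varphi)$. Remove it linearly between the radii $r$ and $2r$, and cut off $|u|-1$ between $r$ and $r+1$. Both operations cost $o(1)$ in kinetic energy.

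To compare the potential energies, split the original $\eta$ into the two cores, the exterior beyond the annuli, and a remainder of norm $O(p^{-1/20})$. The first three parts are at least $p^{1/4}$ apart. Their cross terms in $V$ are $O^*(p^{-1/4})$, because $W$ has a finite first moment. The exterior part has nonnegative potential energy. Thus $V$ increases by at most $o(1)$.

By Eq. (14), the new momentum is $p'+O^*(p^{2/3})$. A dilation corrects it at a cost $o(1)$. Equations (18) and (30) now give

$$e(p')\le e(p)+2\pi\ln\frac{p'}{\pi\ell}+o(1).$$

Taking $p'=p$ and using Eq. (28) proves that $\pi\ell/p\to1$. Exchanging the roles of $p$ and $p'$ then gives

$$e(\lambda p)-e(p)\to2\pi\ln\lambda\qquad(\tfrac12\le\lambda\le2).\tag{31}$$

**The velocity.** Dilating $u$ shows that $e(\lambda p)-e(p)\le V(\lambda)-V(1)$. Since $V(\frac12)\le V(1)/4$, Eq. (31) implies that $V(1)$ stays bounded. By Eqs. (7) and (15), $|V''(\lambda)|\le CV(1)$ on $[\frac12,2]$. With $V'(1)=cp$ we obtain

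$$2\pi\ln\lambda-o(1)\le cp\,(\lambda-1)+C(\lambda-1)^2 .$$

Let $p\to\infty$, and then let $\lambda\to1$ from each side. This gives $cp\to2\pi$ and proves Result 2(a).

**Small momentum.** For small $p$, Eq. (22) shows that $u$ has no zeros. With $\theta$ its phase, we may take $g=-\eta\nabla\theta$. Equations (22) and (24) give

$$(c_L^2-c^2)\|\eta\|\le C(\|f\|+\|g\|)\le CE .$$

Also $E\le c_Lp\le C\|\eta\|\sqrt E$. Hence $c_L^2-c^2\le C\sqrt p$, which proves Result 2(b).

### G. The threshold of nonlocality

Let $\sigma^2>1/2$, and suppose that $u\in\mathcal G_p$ with $p>0$ small. By Eq. (22), $u=(1+\alpha)e^{i\theta}$ with real $\alpha$. The pair $\Phi=(\alpha,b)$, $b=\nabla\theta$, satisfies $\|\Phi\|+\|\Phi\|_\infty\le C\sqrt p$. Dropping the nonnegative quartic terms leaves $E-c_LP\ge Q+T$, where

$$Q=E_2-c_LP_2,\qquad T=\int\big(\alpha|b|^2+\alpha^2\,W*\alpha-\tfrac12c_L\alpha^2b_x\big).$$

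In Fourier space, the smallest eigenvalue of the form $2Q$ is at least its determinant divided by its trace, that is,

$$\frac{k^2+2w-c_L^2\cos^2\vartheta}{k^2+2w+1}.$$

For $\sigma^2>1/2$, the minimum in Eq. (3) is nondegenerate and is attained only at one $k_*>0$. The eigenvalue is therefore at least $C^{-1}\min(1,d^2)$, where $d$ is the distance from $\mathbf k$ to the nearer of the points $\pm(k_*,0)$.

Split $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ contains the wave vectors with $d<k_*/10$. Then $\|\Phi_2\|^2\le CQ$, and both parts are $O(\sqrt p)$ in $L^\infty$. Apply the inequality $\|\phi\|_{L^4}^2\le C\|\phi\|\|\nabla\phi\|$ to the two envelopes of $\Phi_1$. It gives $\|\Phi_1\|_{L^4}^2\le C\sqrt{pQ}$.

No three wave vectors of $\Phi_1$ add up to zero, so $T(\Phi_1)=0$. The remaining terms obey

$$|T|\le C\big(\|\Phi_1\|_{L^4}^2\|\Phi_2\|+\sqrt p\,\|\Phi_2\|^2\big)\le C\sqrt p\,Q .$$

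For small $p$ we obtain $E-c_Lp\ge Q/2>0$. This contradicts $e(p)\le c_Lp$ and proves Result 3.

## IV. Conclusion

Steering dark beams of finite length need not wash out in a nonlocal medium. For every thermal diffusion length, Eq. (1) has a stable family of them, controlled by the momentum. Long beams steer at the angle $1/(k_0\ell_{\rm phys})$ to leading order, independently of the power. The family extends to zero momentum exactly when $\sigma^2\le1/2$.

The model omits absorption, saturation and the finite width of the background. The holographic phase of Ref. [1] has infinite energy on an unbounded background, so we do not claim that this input relaxes to a ground state. Three questions remain open: whether ground states are unique, whether every velocity below $c_L$ occurs, and what happens at intermediate momenta when $c_L<\sqrt2$.
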